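\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\HH}{\mathbb{H}}

\title{Short Proofs of Sidorenko-Type Inequalities for Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behague, Crudele, Noel and Simbaqueba proved that a non-empty tree $H$ satisfies $t(H,G)^3\geq t(P_4,G)^{|E(H)|}$ for all graphs $G$ exactly when $H$ has at least four vertices. Their proof combines a linear program, a case analysis, tables of small trees and theorems of Godsil and Sa\u{g}lam. We replace all of this by one entropy computation that treats every tree in the same way. We also give short proofs of their theorems on stars and near-stars.
\end{abstract}

\section{Introduction}

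For finite simple graphs $H$ and $G$, let $\hom(H,G)$ count the \emph{homomorphisms} from $H$ to $G$, that is, the maps $V(H)\to V(G)$ that preserve adjacency. Writing $v(\cdot)$ and $e(\cdot)$ for the numbers of vertices and edges, the \emph{homomorphism density} is $t(H,G):=\hom(H,G)/v(G)^{v(H)}$. A graph is \emph{non-empty} if it has an edge. For non-empty $H$ and $T$, the notation $H\succcurlyeq T$ stands for
\[t(H,G)^{e(T)}\geq t(T,G)^{e(H)}\quad\text{for all graphs }G.\]
We denote the path and the star on $k$ vertices by $P_k$ and $S_k$.

Sidorenko~\cite{Sid} showed that every non-empty tree $H$ satisfies $H\succcurlyeq P_2$. Comparisons with longer paths are harder, even when $H$ is itself a path. Godsil (see~\cite{ES}) proved $P_j\succcurlyeq P_k$ for odd $j\geq k$. The inequality $P_{k+2}\succcurlyeq P_k$ for even $k$ was conjectured by Erd\H{o}s and Simonovits~\cite{ES} in 1982 and proved by Sa\u{g}lam~\cite{Sag} in 2018; see~\cite{BR} for a second proof and~\cite{Wil} for recent work on walk inequalities. Behague, Crudele, Noel and Simbaqueba~\cite{BCNS} studied $\succcurlyeq$ for arbitrary pairs of trees. Our main purpose is to give a simple proof of their characterization of the trees above $P_4$.

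\begin{thm}[{\cite[Theorem~1.7]{BCNS}}]
\label{th:P4}
A non-empty tree $H$ satisfies $H\succcurlyeq P_4$ if and only if $v(H)\geq4$.
\end{thm}

The proof in~\cite{BCNS}, which is the only one that we know of, first uses entropy to reduce the problem to a linear program of Kopparty and Rossman~\cite{KR}, with a variable for each homomorphism from $H$ to $P_4$. Four families of solutions are then constructed, according to the bipartition of $H$ and its number of leaves. Trees on at most eight vertices are looked up in tables, and paths are handled by the theorems of Godsil and Sa\u{g}lam.

The proof below uses none of these ingredients except for the basic properties of entropy. We take a uniformly random three-step walk in $G$ and let each edge of $H$ imitate a \emph{randomly chosen} step of it. The probabilities are governed by a weighting of $V(H)$, and they must be such that each step is used $e(H)/3$ times in total. The constant weighting $1/3$ nearly achieves this. Its error does not depend on $H$ and can be repaired at any two leaves.

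Two further theorems of~\cite{BCNS} also have short direct proofs. Let $\sigma(H)$ be the size of the smaller colour class of a tree $H$.

\begin{thm}[{\cite[Theorem~1.6]{BCNS}}]
\label{th:star}
For $k\geq3$, a non-empty tree $H$ satisfies $H\succcurlyeq S_k$ if and only if $e(H)\geq(k-1)\sigma(H)$.
\end{thm}

A \emph{near-star} is a star in which some edges have been replaced by paths of length two. The next theorem is the key step in the solution in~\cite{BCNS} of a problem of Csikv\'ari and Lin~\cite{CL}.

\begin{thm}[{\cite[Theorem~1.8]{BCNS}}]
\label{th:near}
If a near-star $H$ has $k$ vertices and $\ell$ leaves, where $\frac{k+1}{2}\leq\ell\leq k-3$, then $H\not\succcurlyeq P_k$.
\end{thm}

The paper~\cite{BCNS} also tabulates $\succcurlyeq$ on all trees with at most eight vertices. We neither use nor rederive that finite computation.

Section~\ref{sec:entropy} contains the one standard entropy lemma that we need, and Section~\ref{sec:star} illustrates it by proving Theorem~\ref{th:star}. Theorem~\ref{th:P4} is proved in Section~\ref{sec:P4}, which depends only on Section~\ref{sec:entropy}. In Section~\ref{sec:near}, we prove Theorem~\ref{th:near} with an explicit graph. Section~\ref{sec:conclusion} settles the case of equality in Theorem~\ref{th:P4}.

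\section{Counting Homomorphisms Via Entropy}
\label{sec:entropy}

We write $\HH$ for the entropy of a finitely supported random variable or distribution, and take logarithms to base two. We use the following textbook facts~\cite[Chapter~2]{CT}.
\begin{itemize}
\item If $X$ takes values in $S$, then $\HH(X)\leq\log|S|$, with equality exactly when $X$ is uniform on $S$.
\item (Chain rule.) $\HH(X_1,\dots,X_k)=\sum_i\HH(X_i\mid X_1,\dots,X_{i-1})$.
\item (Conditioning.) $\HH(X\mid Y)\geq\HH(X\mid Y,Z)$, with equality if $X$ and $Z$ are conditionally independent given $Y$. In particular, entropy is a concave function of the distribution.
\end{itemize}

The next lemma is the familiar construction of a Markov chain indexed by a tree; versions of it appear in~\cite{KR,CKLL,BCNS}. The \emph{arcs} of a rooted tree are its edges directed away from the root.

\begin{lem}
\label{lem:tree}
Let $H$ be a tree with root $r$, let $G$ be a graph and, for each $v\in V(H)$, let $\pi_v$ be a distribution on $V(G)$. Suppose that, for each arc $uv$, we have a random pair $(Z_{uv},Z'_{uv})$ of adjacent vertices of $G$ with marginals $\pi_u$ and $\pi_v$. Then
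\[\log\hom(H,G)\geq\HH(\pi_r)+\sum_{\text{arcs }uv}\HH(Z'_{uv}\mid Z_{uv}).\]
\end{lem}

\begin{proof}
Sample $Y_r$ from $\pi_r$ and work away from the root. For an arc $uv$ with $Y_u=y$, sample $Y_v$ from the distribution of $Z'_{uv}$ given $Z_{uv}=y$, using fresh randomness. By induction, $Y_u$ has distribution $\pi_u$ and $(Y_u,Y_v)$ is distributed as $(Z_{uv},Z'_{uv})$. Hence $v\mapsto Y_v$ is a random homomorphism, and its entropy is at most $\log\hom(H,G)$. By the chain rule and conditional independence, this entropy equals $\HH(Y_r)+\sum_{uv}\HH(Y_v\mid Y_u)$.
\end{proof}

\section{Stars}
\label{sec:star}

As in~\cite{BCNS}, we let the smaller colour class of $H$ play the part of the centre of the star.

\begin{proof}[Proof of Theorem~\ref{th:star}]
Put $m:=e(H)$ and $\sigma:=\sigma(H)$. As $n\to\infty$, we have $t(H,S_n)=\Theta(n^{-\sigma})$ and $t(S_k,S_n)=\Theta(n^{-1})$. So $H\succcurlyeq S_k$ forces $m\geq(k-1)\sigma$.

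Conversely, suppose that $m\geq(k-1)\sigma$ and let $G$ be an $n$-vertex graph, which we may assume is non-empty. Let $X$ and $Y$ be the images of the centre and of a fixed leaf under a uniformly random homomorphism from $S_k$ to $G$. Set $a:=\log n-\HH(X)\geq0$ and $b:=\log n-\HH(Y\mid X)$. The chain rule and conditioning give $\log t(S_k,G)\leq-a-(k-1)b$. Also,
\[\HH(X\mid Y)=\HH(X)+\HH(Y\mid X)-\HH(Y)\geq\log n-a-b.\]
Root $H$ in a colour class of size $\sigma$. Apply Lemma~\ref{lem:tree} with the pair $(Y,X)$ on the $\sigma-1$ arcs that enter this class and $(X,Y)$ on the others. This yields
\[\log t(H,G)\geq-\sigma a-mb\geq-\frac{m}{k-1}\bigl(a+(k-1)b\bigr)\geq\frac{m}{k-1}\log t(S_k,G).\qedhere\]
\end{proof}

\section{The Four-Vertex Path}
\label{sec:P4}

We begin with the weighting. Let $d(v)$ denote the degree of a vertex $v$.

\begin{lem}
\label{lem:weights}
Every tree $H$ with $m\geq3$ edges has a weighting $w:V(H)\to[0,1]$ such that $w(u)+w(v)\leq1$ for each edge $uv$ and
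\begin{equation}
\label{eq:sums}
\sum_v w(v)=\frac m3+1,\qquad\sum_v d(v)w(v)=\frac{2m}{3}.
\end{equation}
\end{lem}

\begin{proof}
Start with $w\equiv1/3$, so that the two sums are $(m+1)/3$ and $2m/3$. Choose two leaves. For each chosen leaf $z$, with neighbour $y$, put $\delta:=\frac{1}{3(d(y)-1)}$, subtract $\delta$ from $w(y)$ and add $d(y)\delta=\frac13+\delta$ to $w(z)$. Each of these two operations raises the first sum by $1/3$ and preserves the second, so \eqref{eq:sums} holds.

The weights stay non-negative. Indeed, a neighbour of just one chosen leaf has degree at least two and loses at most $1/3$, while a neighbour of both has degree at least three, as $m\geq3$, and loses at most $1/6$ twice. Finally, the sum $w(u)+w(v)$ on an edge starts at $2/3$ and increases only during the operation at a leaf of that edge. This happens at most once and adds $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:P4}]
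Put $m:=e(H)$. If $G$ consists of an edge and an isolated vertex, then $t(H,G)^3/t(P_4,G)^m=(3/2)^{m-3}$. So $H\succcurlyeq P_4$ forces $m\geq3$.

Now suppose that $m\geq3$ and let $G$ be an $n$-vertex graph, which we may assume is non-empty. Let $(X_0,X_1,X_2,X_3)$ be chosen uniformly from all three-step walks in $G$. Write $h_0:=\HH(X_0)$ and $h_i:=\HH(X_i\mid X_{i-1})$ for $1\leq i\leq3$. By the chain rule and conditioning,
\begin{equation}
\label{eq:walk}
\log\hom(P_4,G)\leq h_0+h_1+h_2+h_3.
\end{equation}
The reversed walk is also uniform. Thus $X_0$ and $X_3$ have a common distribution $\alpha$, while $X_1$ and $X_2$ have a common distribution $\beta$, and
\[\HH(\beta)+h_3=\HH(X_2,X_3)=\HH(X_1,X_0)=h_0+h_1.\]

Take $w$ from Lemma~\ref{lem:weights}, root $H$ at any vertex $r$, and set $\pi_v:=w(v)\alpha+(1-w(v))\beta$ for each $v\in V(H)$. By concavity,
\begin{equation}
\label{eq:root}
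\HH(\pi_r)\geq w(r)\HH(\alpha)+(1-w(r))\HH(\beta)=h_0+(1-w(r))(h_1-h_3).
\end{equation}
For an arc $uv$, let $J$ be independent of the walk and equal to $1$, $2$ or $3$ with probabilities
\[w(u),\qquad1-w(u)-w(v),\qquad w(v),\]
respectively. The pair $(X_{J-1},X_J)$ is adjacent in $G$. Its first entry has distribution $\alpha$ when $J=1$ and $\beta$ otherwise, and its second has distribution $\alpha$ when $J=3$ and $\beta$ otherwise. So its marginals are $\pi_u$ and $\pi_v$. Conditioning on $J$ gives
\begin{equation}
\label{eq:arc}
\HH(X_J\mid X_{J-1})\geq w(u)h_1+(1-w(u)-w(v))h_2+w(v)h_3.
\end{equation}

Add \eqref{eq:root} to the sum of \eqref{eq:arc} over all arcs. Each vertex other than $r$ is entered by exactly one arc and so, by \eqref{eq:sums}, the coefficient of $h_3$ is $\sum_vw(v)-1=m/3$. The coefficient of $h_2$ is $m-\sum_vd(v)w(v)=m/3$. The coefficients of $h_1$, $h_2$ and $h_3$ add up to $m$, so that of $h_1$ is $m/3$ as well. Therefore, by Lemma~\ref{lem:tree} and \eqref{eq:walk},
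\begin{equation}
\label{eq:final}
\log\hom(H,G)\geq h_0+\frac m3(h_1+h_2+h_3)\geq\frac m3\log\hom(P_4,G)-\left(\frac m3-1\right)h_0.
\end{equation}
Since $m\geq3$ and $h_0\leq\log n$, we may replace $h_0$ by $\log n$ on the right. Subtracting $(m+1)\log n$ from both sides then gives $\log t(H,G)\geq\frac m3\log t(P_4,G)$.
\end{proof}

\section{Near-Stars}
\label{sec:near}

In~\cite{BCNS}, Theorem~\ref{th:near} is obtained by turning a solution of the dual linear program into a random graph. The graph below is modelled on that solution, but it is deterministic and can be checked by counting degrees. Other layered graphs that receive fewer homomorphisms from some tree than from the path of the same order go back to Leontovich; see~\cite{GMNR}.

\begin{proof}[Proof of Theorem~\ref{th:near}]
The centre of $H$ has $p:=k-1-\ell$ neighbours of degree two and $q:=2\ell+1-k$ neighbours that are leaves. The hypothesis says that $p,q\geq2$. We have $2p+q=k-1$ and, for any graph $G$,
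\begin{equation}
\label{eq:near}
\hom(H,G)=\sum_{x\in V(G)}d(x)^q\,d_2(x)^p,
\end{equation}
where $d_2(x)$ is the sum of the degrees of the neighbours of $x$. As $H$ and $P_k$ are trees of the same order, it is enough to find $G$ with $\hom(H,G)<\hom(P_k,G)$.

Fix an integer $N>2^{k+1}$ and put
\[a:=N^p,\qquad b:=Na,\qquad c:=b^q,\qquad D:=bc,\qquad n:=D+1.\]
Take disjoint sets $V_0,V_1,V_2$ of sizes $n,an,cn$ and make $V_0$ a clique. Join $V_0$ to $V_1$, and $V_1$ to $V_2$, by biregular bipartite graphs with $nD$ edges each. (A biregular graph with parts of sizes $i$ and $j$ and with $e$ edges exists whenever $i$ and $j$ divide $e$ and $e\leq ij$: use the pairs $(\lfloor zi/e\rfloor,\,z\bmod j)$ for $0\leq z<e$.) Finally, attach $bD$ new leaves to each vertex of $V_2$, and let $V_3$ be the set of these leaves. Using $b/a=N$ and $bD=D^2/c$, we obtain the following upper bounds. The last column bounds the contribution of $V_i$ to \eqref{eq:near}, divided by $n(2D)^{k-1}$.
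\[
\begin{array}{c|c|c|c|c}
i&|V_i|&d(x)&d_2(x)&\text{contribution}\\\hline
0&n&2D&4D^2&1\\
1&an&2D/a&4ND^2&a^{2-q}\\
2&cn&2bD&4D^2/c&c^{2-p}\\
3&nD^2&1&4D^2&D^{2-q}
\end{array}
\]
Since $p,q\geq2$, we get $\hom(H,G)\leq2^{k+1}nD^{k-1}$. On the other hand, counting the walks that have $k-3$ vertices in $V_0$ and then visit $V_1$, $V_2$ and $V_3$ gives
\[\hom(P_k,G)\geq nD^{k-4}\cdot D\cdot\frac Da\cdot bD=NnD^{k-1}>\hom(H,G).\qedhere\]
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

Inequality \eqref{eq:final} is slightly stronger than Theorem~\ref{th:P4}, and it identifies the extremal graphs.

\begin{cor}
Let $H$ be a tree with at least five vertices. Then $t(H,G)^3=t(P_4,G)^{e(H)}$ if and only if $G$ is regular.
\end{cor}

\begin{proof}
If $G$ is $D$-regular, then $t(T,G)=(D/v(G))^{e(T)}$ for every non-empty tree $T$, so equality holds. Conversely, suppose that equality holds for a non-empty graph $G$ with adjacency matrix $A$. As $e(H)>3$, inequality \eqref{eq:final} forces $h_0=\log v(G)$. So $X_0$ is uniform, which means that the all-ones vector is an eigenvector of $A^3$. Since $A$ is real symmetric and cubing is injective on $\mathbb{R}$, the matrices $A$ and $A^3$ have the same eigenvectors. Hence $G$ is regular.
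\end{proof}

It is conjectured in~\cite{BCNS} that, for each $k$, all sufficiently large trees $H$ satisfy $H\succcurlyeq P_{2k}$. One weight per vertex was enough in Section~\ref{sec:P4} because a three-step walk has only two kinds of position up to reversal. The analogous argument for $P_{2k}$ would call for a mixture of $k$ distributions at each vertex, and we do not pursue it here.

\end{document}
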